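# OPTIMAL RATES OF AGGREGATION IN $L_p$

Claude

*Autonomous unpublished manuscript*

We determine the optimal rates of model selection, convex, linear and subset selection aggregation in fixed design Gaussian regression under the empirical $L_p$ loss, for every $1\le p\le\infty$. The rates are exact up to constant factors for all sample sizes and dictionary sizes, which was previously known only for $p=2$. For each $p$, one penalized minimum distance aggregate attains all four rates, with leading constant $3+\varepsilon$. For $2<p<\infty$, linear aggregation of $M\le n$ arbitrary functions costs $(M/n)^{1/p}$, with no logarithmic factor, and convex aggregation of a large dictionary costs about $\{(\log M)/n\}^{1/(p+2)}$. In the uniform norm, linear aggregation can cost $\sqrt M$, although a function known to lie in the span can be estimated at rate $\sqrt{\log M}$. The main tool is a bound, obtained by random sampling, on the number of level sets of functions in a convex hull.

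*Key words and phrases.* Aggregation, $L_p$ risk, Maurey's method, minimax risk, minimum distance estimation, model selection, oracle inequalities.

**1. Introduction.** Suppose that we observe

$$Y_i=f(X_i)+W_i,\qquad i=1,\dots,n,\tag{1.1}$$

where the $X_i$ are distinct nonrandom points, the $W_i$ are Gaussian errors and $f$ is unknown. We are also given a dictionary $f_1,\dots,f_M$, for instance estimators computed from another sample. Write $\mathsf f_\lambda=\sum_j\lambda_jf_j$. An *aggregate* is an estimator $\tilde f$ meant to perform nearly as well as the best $\mathsf f_\lambda$ with $\lambda$ in a given set $\Theta$. Four choices of $\Theta$ are classical [5, 16, 22]:

- the canonical basis of $\mathbb R^M$, for model selection (MS);
- the simplex $\{\lambda_j\ge0,\ \sum_j\lambda_j\le1\}$, for convex aggregation (C);
- the vectors with at most $D$ nonzero coordinates, for subset selection (S);
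- all of $\mathbb R^M$, for linear aggregation (L).

Let $\|g\|_p=\{n^{-1}\sum_i|g(X_i)|^p\}^{1/p}$ and $\|g\|_\infty=\max_i|g(X_i)|$. We look for inequalities

$$\mathbb E_f\|\tilde f-f\|_p\le K\inf_{\lambda\in\Theta}\|\mathsf f_\lambda-f\|_p+\Delta,\tag{1.2}$$

valid for every $f$ and every dictionary. In the (C) case the dictionary is normalized by $\max_j\|f_j\|_p\le L$. We call $\psi$ the *optimal rate of aggregation* if (1.2) is attainable with some constant $K$ and $\Delta$ of order $\psi$, while no constant $K$ allows a remainder of smaller order.

For $p=2$ these rates are well understood. They were found by Nemirovski [16] and Tsybakov [22]. Bunea, Tsybakov and Wegkamp [5] showed that one procedure attains all four, and Rigollet and Tsybakov [19] did so with leading constant one. For recent work, also under squared loss, see [13, 17].

Much less is known for $p\ne2$. Minimum distance methods give $L_1$ oracle inequalities [7, 12, 23]. Baraud [2] constructs tests for $L_p$ losses, and Donoho and Johnstone [8] treat balls in an orthonormal basis. Maran [15] studies how least squares amplifies the approximation error in the uniform norm.

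The closest work is that of Goldenshluger [10], who treats $L_p$ aggregation of arbitrary functions with $K=3$ and essentially settles the (MS) problem. For (C) aggregation in white noise of level $\epsilon$, his Corollary 4 has a remainder of order $Q\epsilon\sqrt{M\log(1/\epsilon)}$. Here $Q=1$ for $p\le2$, while $Q$ depends on the dictionary for $p>2$. In model (1.1) with $p>2$, the worst case of this bound corresponds to $n^{-1/p}\sqrt{M\log n}$. To our knowledge, the optimal (C), (L) and (S) rates have not been determined for $p\neq2$.

We find these rates for all values of the parameters. When $M\le n$ and the noise level and $L$ are of order one, they are as follows. The threshold $M_p$ equals $n^{p/(3p-2)}$ for $p\le2$ and $n^{2/(p+2)}$ for $p\ge2$.

| | $1\le p\le2$ | $2\le p<\infty$ |
|---|---|---|
| (MS) | $\sqrt{(\log M)/n}$ | $n^{-1/p}\sqrt{\log M}$ |
| (S) | $\sqrt{D\log(eM/D)/n}$ | $(D/n)^{1/p}\sqrt{\log(eM/D)}$ |
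| (L), and (C) for $M\le M_p$ | $\sqrt{M/n}$ | $(M/n)^{1/p}$ |
| (C) for $M>M_p$ | $\{\log(eM/M_p)/n\}^{(p-1)/(3p-2)}$ | $\{\log(eM/M_p)/n\}^{1/(p+2)}$ |

For $p=\infty$, the (L) rate is $\sqrt{M\wedge\log(en)}$.

The difficult range is $2<p<\infty$. As in [10], we compare candidates through linear functionals that nearly attain the norm of their differences. A span of dimension $M$ may require exponentially many such functionals, and a union bound over them gives $\sqrt M$ in place of $M^{1/p}$. We show that, after a small perturbation, the large coordinates of these functionals can occupy only few sets of design points. This controls the noise on each level set separately.

Section 2 sets up the notation and the general form of the rates. Section 3 constructs the aggregate and states its oracle inequality. Section 4 treats selection among arbitrary linear spaces, and Section 5 gives the lower bounds. The two appendices contain the proofs.

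**2. Notation and assumptions.** Throughout, $n\ge1$, $M\ge2$, $p\in[1,\infty]$ and $\varepsilon\in(0,1]$. Functions are identified with their vectors of values at the design points.

ASSUMPTION (A1). The errors $W_i$ are independent $N(0,\sigma^2)$ variables, with $\sigma>0$ known.

The next assumption is needed only for (C) aggregation. Nothing is assumed about $f$.

ASSUMPTION (A2). $\max_j\|f_j\|_p\le L$.

The letters $C$ and $c$ denote positive constants depending only on $p$ and $\varepsilon$, unless stated otherwise. Let $p'$ be the conjugate exponent and $\langle g,h\rangle_n=n^{-1}\sum_ig(X_i)h(X_i)$. Set

$$q=p\vee2,\qquad r=M\wedge n,\qquad \nu=\sigma n^{-1/q}.$$

Let $\beta=1-1/p$ for $p<\infty$, and $\beta=0$ for $p=\infty$. For $1\le D\le M$ define

$$H_D=r\wedge D\log(eM/D),\qquad b(D)=\sigma(H_D/n)^{1/q},$$

$$a(D)=\begin{cases}b(D),&1\le p\le2,\\[3pt] \displaystyle\sigma\max_{k\in[1,r]}\Big(\frac kn\Big)^{1/p}\Big\{\frac{H_D}k\wedge\log\frac{er}k\Big\}^{1/2},&2<p<\infty,\\[8pt] \sigma\{H_D\wedge\log(en)\}^{1/2},&p=\infty.\end{cases}$$

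The functions $H_D$, $a$ and $b$ are nondecreasing and subadditive in $D$, and $\nu\le b\le a$. For $2<p<\infty$, Lemma B.4 gives the closed form

$$a(D)\asymp\sigma(H_D/n)^{1/p}\{H_D\wedge\log(er/H_D)\}^{1/2-1/p}.\tag{2.1}$$

In particular, $a(M)\asymp b(M)$ for every $p<\infty$. The four rates are

$$\psi^{MS}=a(1),\qquad\psi^S=a(D),\qquad\psi^L=a(M),$$

$$\psi^C=\max_D\{a(D)\wedge LD^{-\beta}\}+\max_D\{b(D)\wedge LD^{-1/2}\},\tag{2.2}$$

where the maxima run over the integers $1\le D\le M$. For $p\le2$ and $p=\infty$, the second term in (2.2) is at most the first. Section A.3 derives the table of Section 1 from these formulas.

**3. Optimal aggregation by penalized minimum distance.** Let $\tau_D(\lambda)$ be the sum of the $M-D$ smallest of the numbers $|\lambda_j|\|f_j\|_p$. Our penalty is

$$\operatorname{pen}(\lambda)=\min_{1\le D,m\le M}\big\{a(D)+b(m)+\tau_D(\lambda)(D^{-\beta}+m^{-1/2})\big\}.\tag{3.1}$$

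For $\delta>0$, let $\mathcal S(D,m)$ be the set of functions $h=u+\mathsf f_\mu$ such that $\|h\|_p=1$, $u$ is a linear combination of at most $D$ of the $f_j$, and

$$\sum_j|\mu_j|\|f_j\|_p\le\delta\,(D^\beta\wedge m^{1/2}).$$

Put $\eta=\varepsilon/(2+\varepsilon)$. The following geometric statement is the core of the paper.

PROPOSITION 3.1. *Assume* (A1). *There are constants $\delta\in(0,1/4]$ and $C_0$, depending only on $p$ and $\varepsilon$, with the following property. For every dictionary and all $D,m\le M$, there is a finite symmetric set $\mathcal Z\subset\{z:\|z\|_{p'}\le1\}$ such that*

$$\max_{z\in\mathcal Z}\langle z,h\rangle_n\ge1-\eta\quad\text{for all }h\in\mathcal S(D,m),$$

$$\mathbb E\max_{z\in\mathcal Z}\langle z,W\rangle_n\le C_0\{a(D)\vee b(m)\}.$$

Let $t_j=2^ja(1)$ for $j=0,\dots,j_*$, where $j_*$ is the first index with $t_j\ge a(M)$. Let $D_j$ and $m_j$ be the largest integers in $[1,M]$ with $a(D_j)\le t_j$ and $b(m_j)\le t_j$. Let $\mathcal Z_j$ be the set given by Proposition 3.1 for $(D_j,m_j)$. Define

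$$\Gamma(\lambda)=\max_j\max_{z\in\mathcal Z_j}\big\{\langle z,Y-\mathsf f_\lambda\rangle_n-(C_0+1)t_j\big\}_+.$$

With $C_1=4(C_0+1)\vee\delta^{-1}$, the aggregate is

$$\tilde f=\mathsf f_{\hat\lambda},\qquad\hat\lambda\in\arg\min_{\lambda\in\mathbb R^M}\{\Gamma(\lambda)+C_1\operatorname{pen}(\lambda)\}.\tag{3.2}$$

The criterion is a minimum of finitely many nonnegative polyhedral convex functions, so it has a minimizer. Any measurable choice will do. The form of $\Gamma$, and the factor 3 below, go back to [7, 10, 23].

THEOREM 3.2. *Assume* (A1). *For every $f$, every dictionary and every $x>0$, with probability at least $1-e^{-x^2/2}$,*

$$\|\tilde f-f\|_p\le\inf_{\lambda\in\mathbb R^M}\big\{(3+\varepsilon)\|\mathsf f_\lambda-f\|_p+C\operatorname{pen}(\lambda)\big\}+3\nu x.$$

*Moreover,*

$$\mathbb E_f\|\tilde f-f\|_p\le\inf_{\lambda\in\mathbb R^M}\big\{(3+\varepsilon)\|\mathsf f_\lambda-f\|_p+C\operatorname{pen}(\lambda)\big\}.\tag{3.3}$$

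COROLLARY 3.3. *Under* (A1), *the aggregate* (3.2) *satisfies* (1.2) *with $K=3+\varepsilon$ simultaneously for*

(i) (MS) *aggregation, with $\Delta=C\psi^{MS}$;*

(ii) (S) *aggregation for every $D$, with $\Delta=C\psi^S$;*

(iii) (L) *aggregation, with $\Delta=C\psi^L$;*

(iv) (C) *aggregation, with $\Delta=C\psi^C$, provided that* (A2) *holds with $L\ge\psi^{MS}$.*

These three results are proved in Sections A.1–A.3. If $L<\psi^{MS}$, then $\psi^C\asymp L$, and the zero estimator attains the (C) rate. Thus $\psi^C$ is attainable in all cases.

REMARK 1. Least squares cannot replace (3.2). Take every $f_j$ equal to $u=(1,0,\dots,0)+n^{-1/2}(1,\dots,1)$. The orthogonal projection onto the span of $u$ has $L_p$ operator norm $\|u\|_p\|u\|_{p'}/\|u\|_2^2\asymp n^{|1/2-1/p|}$. Taking for $f$ a large multiple of a vector at which this norm is attained shows that least squares needs a leading constant of that order.

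REMARK 2. For $p=2$, the (C) bound follows from the (S) bound by Maurey's approximation argument [5]. For $2<p<\infty$, that route loses a power of $\log(eM/M_p)$. This is why (3.1) contains both $a$ and $b$, together with the tail $\tau_D$.

REMARK 3. We do not claim that the factor 3 is optimal, or that (3.2) can be computed in polynomial time. Our constants are not uniform in $p$. The rates are worst case over dictionaries, and particular dictionaries may allow smaller remainders.

**4. Selection among arbitrary linear spaces.** Proposition 3.1 also yields an $L_p$ counterpart of the Gaussian model selection theorem of Birgé and Massart [3]. It requires no condition on the bases of the models or on the norms of their projections.

THEOREM 4.1. *Assume* (A1) *and $p<\infty$. Let $(V_\alpha)$ be a finite family of linear spaces of dimensions $d_\alpha\ge1$, and let the weights $x_\alpha\ge0$ satisfy $\sum_\alpha e^{-x_\alpha}\le1$. There is an estimator $\hat f\in\bigcup_\alpha V_\alpha$ such that, for every $f$,*

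$$\mathbb E_f\|\hat f-f\|_p\le\min_\alpha\Big\{(3+\varepsilon)\inf_{g\in V_\alpha}\|g-f\|_p+C\sigma n^{-1/q}\big(d_\alpha^{1/q}+\sqrt{x_\alpha}\big)\Big\}.$$

See Section A.4 for the proof.

**5. Lower bounds.** None of the four rates can be improved, even if an arbitrarily large leading constant is allowed.

THEOREM 5.1. *Assume* (A1). *Let $K\ge1$, $L>0$ and $1\le D\le M$. Let $\Theta$ be any of the four sets of Section 1, and let $\psi$ be the corresponding rate. There is a dictionary, satisfying* (A2) *in the* (C) *case, such that*

$$\inf_T\sup_f\Big\{\mathbb E_f\|T-f\|_p-K\inf_{\lambda\in\Theta}\|\mathsf f_\lambda-f\|_p\Big\}\ge c\psi,$$

*where the infimum is over all estimators. The constant $c>0$ depends only on $p$ when $p<\infty$, and only on $K$ when $p=\infty$.*

The proof is in Section A.5.

REMARK 4. For $p<\infty$, the proof uses only functions $f=\mathsf f_\lambda$ with $\lambda\in\Theta$. So aggregation is no harder than estimation in the worst correctly specified model.

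This fails for $p=\infty$. If $f$ lies in the span of the dictionary, the coordinates of the least squares error have variances $\sigma^2v_i$ with $v_i\le1$ and $\sum_iv_i\le M$. A union bound then gives a uniform risk of at most $C\sigma\sqrt{\log M}$. Yet $\psi^L=\sigma\sqrt M$ once $n\ge e^M$.

## APPENDIX A: PROOFS

We rescale so that $\sigma=1$, and use the ordinary norms $|\cdot|_p$ and inner product of $\mathbb R^n$. The quantities $a$, $b$, $\nu$ and $L$ are thereby multiplied by $n^{1/p}/\sigma$, and keep their names. Thus:

- for $p\le2$, we have $\nu=n^{1/p-1/2}$ and $a(D)=b(D)=\nu\sqrt{H_D}$;
- for $p>2$, we have $\nu=1$ and $b(D)=H_D^{1/p}$.

Let $B_p$ be the unit ball of $|\cdot|_p$, and let $\operatorname{ac}(\mathcal G)$ be the convex hull of $\mathcal G\cup(-\mathcal G)\cup\{0\}$. Every $z\in B_{p'}$ satisfies $|z|_2\le\nu$. For a finite set $\mathcal Z$ we use the standard bound

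$$\mathbb E\max_{z\in\mathcal Z}\langle z,W\rangle\le\max_{z\in\mathcal Z}|z|_2\sqrt{2\log|\mathcal Z|}.\tag{A.1}$$

If $\mathcal Z\subset B_{p'}$, Gaussian concentration shows that this maximum exceeds its mean by more than $\nu x$ with probability at most $e^{-x^2/2}$.

**A.1. Proof of Proposition 3.1.** Take $\delta=\eta/(66+2c_p)$, with $c_p$ from Lemma B.1. Since $b\le a$ and $\mathcal S(D,m)$ increases with $m$, we may assume $m\ge D$. Write $\mathcal S=\mathcal S(D,m)$ and $s=\delta(D^\beta\wedge m^{1/2})$. Let $\mathcal G$ consist of the vectors $f_j/|f_j|_p$ with $f_j\neq0$. Each $h\in\mathcal S$ has the form $u+v$, with $v\in s\operatorname{ac}(\mathcal G)$ and $u$ in the span of at most $D$ of the $f_j$.

*Step 1: a net.* Let $d=m$ if $2<p<\infty$, and $d=D$ otherwise. By Lemma B.1 applied to $v$, each $h\in\mathcal S$ is within $c_p\delta$ of the span of $2d\wedge M$ of the $f_j$. There are at most $(eM/d)^{2d}$ such spans. In each of them, the ball of radius $1+c_p$ has a $\delta$-net with at most $C^{2d}$ points.

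Alternatively, $\mathcal S$ lies in the unit sphere of a space of dimension at most $r$, which has a $\delta$-net with at most $C^r$ points. Moving the centers into $\mathcal S$, we obtain a $2(c_p+1)\delta$-net $\mathcal N\subset\mathcal S$ with

$$\log|\mathcal N|\le CH_d.$$

For each $h\in\mathcal N$ we shall choose $z(h)\in B_{p'}$ with $\langle z(h),h\rangle\ge1-64\delta$. By the choice of $\delta$, the set $\mathcal Z=\{0\}\cup\{\pm z(h):h\in\mathcal N\}$ then has the first required property. It remains to make this choice so that the Gaussian maximum is small.

*Step 2: $p\le2$ and $p=\infty$.* For $p\le2$, choose any $z(h)\in B_{p'}$ with $\langle z(h),h\rangle=1$. Then (A.1) gives the bound $C\nu\sqrt{H_D}=Ca(D)$.

For $p=\infty$, choose a signed coordinate vector with the same property. Then also $|\mathcal Z|\le2n+1$, and (A.1) again gives $Ca(D)$.

*Step 3: level sets.* From now on $2<p<\infty$. Let $k_0$ be the largest power of two not exceeding $H_m$. For $k\in\mathcal K=\{2,4,\dots,k_0\}$, a possibly empty set, put

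$$T_k(h)=\{i:1/k<|h_i|^p\le2/k\}.$$

These sets are disjoint, and $|T_k(h)|\le k$. We claim that there are families $\mathcal T_k$ of sets of at most $k$ indices such that

$$\log|\mathcal T_k|\le C\big\{k\log(eH_m/k)+[H_D\wedge k\log(er/k)]\big\},\tag{A.2}$$

and such that each $h\in\mathcal S$ has subsets $T_k'(h)\subset T_k(h)$, belonging to $\mathcal T_k$, with

$$\sum_{k\in\mathcal K}\ \sum_{i\in T_k(h)\setminus T'_k(h)}|h_i|^p\le64\delta.\tag{A.3}$$

We apply Lemma B.3 in two ways.

*First family.* By Lemma B.2, $\mathcal S\subset\sqrt{pr}\operatorname{ac}(\mathcal B)$ for a set $\mathcal B$ of at most $r$ unit vectors. If $\sqrt{pr}\le\delta k^\beta$, use Lemma B.3(i) with $d=k$. Otherwise $k\le Cr^{1/(2\beta)}$. Since $2\beta>1$, this implies $\log(er)\le C\log(er/k)$, and we use Lemma B.3(ii). In both cases we obtain a family of log-cardinality at most

$$Ck\log(er/k).\tag{A.4}$$

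If $H_m=r$, this already gives (A.2).

*Second family.* Suppose $H_m<r$. Then $H_m=m\ell$ with $\ell=\log(eM/m)$, and $H_D=D\log(eM/D)$.

Given $h=u+v\in\mathcal S$, Lemma B.1 provides $\bar v\in s\operatorname{ac}(\mathcal G)$, a combination of at most $D$ of the $f_j$, with $|v-\bar v|_p\le c_ps/\sqrt D$. The vector $u+\bar v$ has norm at most $1+c_ps/\sqrt D$. It lies in the span of $\{f_j:j\in J\}$ for some $J$ with $|J|=2D\wedge M$. Let $\mathcal B_J$ be the basis of this span given by Lemma B.2. Writing $h=(u+\bar v)+(v-\bar v)$, we get

$$h\in s_1\operatorname{ac}(\mathcal G\cup\mathcal B_J),\qquad s_1=C(s+\sqrt D)\le C'(D^\beta\wedge m^{1/2}).$$

Fix one such $J$ for each $h$. There are at most $e^{2H_D}$ possible sets $J$, and $|\mathcal G\cup\mathcal B_J|\le2M$.

For each $J$, apply Lemma B.3(i) with

$$d=\lceil(C_2D)\vee(k/\ell)\rceil,$$

where $C_2\ge1$ is large enough that $s_1\le\delta d^\beta$. Then $s_1^2/d\le CH_m/k$.

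The function $g(x)=x\log(e+4eM/x)$ increases, and $g(x)/x$ decreases. Hence $g(d)\le C\{g(D)+g(k/\ell)\}$. We have $g(D)\le CH_D$ and

$$g(k/\ell)\le\frac k\ell\Big\{\log5+\ell+\log\frac{H_m}k\Big\}\le Ck\log\frac{eH_m}k.$$

The union over $J$ of the resulting families therefore has log-cardinality at most

$$C\{H_D+k\log(eH_m/k)\}.\tag{A.5}$$

For each $k$, let $\mathcal T_k$ be the smaller of the two families. Then (A.4) and (A.5) give (A.2). For a given $h$, each construction uses a single measure $\mu_h$ of mass at most 2, the same for all $k$. Since the sets $T_k(h)$ are disjoint, each construction loses at most $32\delta$ in total. This proves (A.3).

*Step 4: the functionals.* For $h\in\mathcal N$, let $z^0(h)$ be the restriction of the vector $(\operatorname{sign}(h_i)|h_i|^{p-1})_i$ to $\{i:|h_i|^p\le1/k_0\}$. Let $z^k(h)$ be its restriction to $T_k'(h)$. Put

$$z(h)=z^0(h)+\sum_{k\in\mathcal K}z^k(h).$$

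Then $z(h)\in B_{p'}$, and $\langle z(h),h\rangle\ge1-64\delta$ by (A.3).

We have $|z^0(h)|_2^2\le k_0^{-(p-2)/p}$. By (A.1) and Step 1,

$$\mathbb E\max_{h\in\mathcal N}|\langle z^0(h),W\rangle|\le Ck_0^{1/p-1/2}\sqrt{H_m}\le Cb(m).$$

The entries of $z^k(h)$ are at most $2k^{-\beta}$ in absolute value. Apply (A.1) to all sign vectors supported on members of $\mathcal T_k$. This gives

$$\mathbb E\max_{h\in\mathcal N}|\langle z^k(h),W\rangle|\le2k^{-\beta}\,\mathbb E\max_{T\in\mathcal T_k}\sum_{i\in T}|W_i|\le Ck^{1/p}\Big(1+\frac{\log|\mathcal T_k|}k\Big)^{1/2}.$$

By (A.2), the sum of these bounds over $k\in\mathcal K$ is at most

$$C\sum_{k\in\mathcal K}k^{1/p}\sqrt{\log\frac{eH_m}k}+C\sum_{k\in\mathcal K}k^{1/p}\Big\{\frac{H_D}k\wedge\log\frac{er}k\Big\}^{1/2}.$$

The first sum is at most $CH_m^{1/p}=Cb(m)$. The second is at most $Ca(D)$ by Lemma B.4. □

**A.2. Proof of Theorem 3.2.** Let

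$$\zeta=\max_j\max_{z\in\mathcal Z_j}\{\langle z,W\rangle-(C_0+1)t_j\}_+.$$

Since $t_j\ge2^j\nu$, Proposition 3.1 and Gaussian concentration give

$$\mathbb P(\zeta>\nu x)\le\sum_{j\ge0}e^{-(2^j+x)^2/2}\le e^{-x^2/2}.\tag{A.6}$$

By Hölder's inequality, $\Gamma(\lambda)\le|\mathsf f_\lambda-f|_p+\zeta$ for every $\lambda$.

Fix $\lambda$. Put $h=\mathsf f_\lambda-\mathsf f_{\hat\lambda}$, $\rho=|h|_p$ and $S=\operatorname{pen}(\lambda)+\operatorname{pen}(\hat\lambda)$. We claim that

$$(1-\eta)\rho\le\Gamma(\lambda)+\Gamma(\hat\lambda)+C_1S.\tag{A.7}$$

This is clear if $\rho\le S/\delta$, so assume $\rho>S/\delta$. Let $(D',m')$ and $(D'',m'')$ attain the minimum in (3.1) for $\lambda$ and $\hat\lambda$. Set $D=(D'+D'')\wedge M$ and $m=m'\vee m''$. By (3.1),

$$\tau_{D'}(\lambda)+\tau_{D''}(\hat\lambda)\le S\,(D^\beta\wedge m^{1/2}),$$

so $h/\rho\in\mathcal S(D,m)$. By monotonicity and subadditivity, $a(D)\vee b(m)\le S\wedge a(M)$.

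Let $j$ be the first index with $t_j\ge S\wedge a(M)$. Then $D\le D_j$ and $m\le m_j$. Also $t_j\le2S$, because $S\ge a(1)$. Hence some $z\in\mathcal Z_j$ satisfies

$$(1-\eta)\rho\le\langle z,Y-\mathsf f_{\hat\lambda}\rangle+\langle-z,Y-\mathsf f_\lambda\rangle\le\Gamma(\hat\lambda)+\Gamma(\lambda)+4(C_0+1)S.$$

This proves (A.7).

By the definition of $\hat\lambda$, the right side of (A.7) is at most $2\{\Gamma(\lambda)+C_1\operatorname{pen}(\lambda)\}$. Since $2/(1-\eta)=2+\varepsilon$, the triangle inequality gives

$$|\tilde f-f|_p\le(3+\varepsilon)|\mathsf f_\lambda-f|_p+3C_1\operatorname{pen}(\lambda)+3\zeta.$$

Both assertions follow from (A.6), using $\mathbb E\zeta\le2\nu\le2\operatorname{pen}(\lambda)$ for the second. □

**A.3. Proof of Corollary 3.3.** If $\lambda$ has at most $D$ nonzero coordinates, then $\tau_D(\lambda)=0$ and $\operatorname{pen}(\lambda)\le2a(D)$. This gives (i)–(iii).

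For (iv), let $\lambda$ be in the simplex, so that $\tau_D(\lambda)\le L$ for every $D$. We always have $\operatorname{pen}(\lambda)\le2a(M)$, which suffices in two cases.

- If $a(M)<LM^{-\beta}$, then $a(M)\le\psi^C$.
- If $b(M)<LM^{-1/2}$, then $a(M)\le C\psi^C$. For $p<\infty$ this follows from $a(M)\asymp b(M)$. For $p=\infty$ we have $a(M)\le\sqrt M<L$, which is the previous case.

Otherwise, let $D$ and $m$ be the smallest integers with $a(D)\ge LD^{-\beta}$ and $b(m)\ge Lm^{-1/2}$. Both $LD^{-\beta}$ and $Lm^{-1/2}$ are at most $\psi^C$.

If $D>1$, minimality gives $a(D)\le2a(D-1)\le2\psi^C$. If $D=1$, then $a(1)\le\psi^C$, because $L\ge a(1)$. In the same way $b(m)\le2\psi^C$. Thus $\operatorname{pen}(\lambda)\le6\psi^C$. □

*The table.* Return to the normalized quantities, with $M\le n$ and $\sigma,L\asymp1$. Then $H_D=D\log(eM/D)$. For $2<p<\infty$, Lemma B.4 applies with $\kappa=D$ and gives $a(D)\asymp(D/n)^{1/p}\sqrt{\log(eM/D)}$.

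If $M\le M_p$, taking $D=M$ in (2.2) shows that $\psi^C\asymp a(M)$. Let $M>M_p$ and $\ell=\log(eM/M_p)$.

- For $p\le2$, the two quantities in the first term of (2.2) balance at $D\asymp(n/\ell)^{p/(3p-2)}$. Their common order is $(\ell/n)^{(p-1)/(3p-2)}$.
- For $p>2$, those in the second term balance at $D\asymp(n/\ell)^{2/(p+2)}$. Their common order is $(\ell/n)^{1/(p+2)}$. The first term is at most $C\{n^{-1/p}\sqrt{\log(en)}\}^\beta$, which is of smaller order because $\beta/p>1/(p+2)$.

**A.4. Proof of Theorem 4.1.** For each pair $(\alpha,\alpha')$, apply Proposition 3.1 to a dictionary of $M=d_\alpha+d_{\alpha'}$ vectors spanning $V_\alpha+V_{\alpha'}$, with $D=m=M$. Since $a(M)\le Cb(M)$, the expected Gaussian maximum over the resulting set $\mathcal Z_{\alpha\alpha'}$ is at most $C_3\nu(d_\alpha^{1/q}+d_{\alpha'}^{1/q})$, for some $C_3\ge1$. Put

$$\pi_\alpha=\nu\big(C_3d_\alpha^{1/q}+\sqrt{2x_\alpha}\big),\qquad\Gamma(g)=\max_{\alpha,\alpha'}\max_{z\in\mathcal Z_{\alpha\alpha'}}\{\langle z,Y-g\rangle-\pi_\alpha-\pi_{\alpha'}\}_+.$$

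Let $(\hat\alpha,\hat f)$ minimize $\Gamma(g)+2\pi_\alpha$ over $\alpha$ and $g\in V_\alpha$. With $\zeta=\Gamma(f)$, a union bound gives

$$\mathbb P(\zeta>\nu x)\le\sum_{\alpha,\alpha'}e^{-x_\alpha-x_{\alpha'}-x^2/2}\le e^{-x^2/2}.$$

For $g\in V_\alpha$, we argue as for (A.7), using $\mathcal Z_{\alpha\hat\alpha}$, and obtain

$$(1-\eta)|g-\hat f|_p\le\Gamma(g)+\Gamma(\hat f)+2\pi_\alpha+2\pi_{\hat\alpha}\le2\{|g-f|_p+\zeta+2\pi_\alpha\}.$$

The triangle inequality and $\mathbb E\zeta\le2\nu\le2\pi_\alpha$ complete the proof. □

**A.5. Proof of Theorem 5.1.** We use two standard facts.

- (F) Suppose the mean of a standard Gaussian shift is uniform on $N\ge2$ vectors with $|g|_2^2\le(\log N)/5$. Then every rule misidentifies it with probability at least $1/4$. This is Fano's inequality for $N\ge3$, and the two-point Gaussian error formula for $N=2$.
- (GV) For $Q\ge2$ and $l\geq1$, there are at least $Q^{l/6}$ words of length $l$ over $Q$ letters, at mutual Hamming distances at least $l/4$. This is the Gilbert–Varshamov bound.

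A dictionary with fewer than $M$ elements is completed by repetition. The problems (MS) and (L) are treated with $D=1$ and $D=M$.

*A block construction.* Fix $D$ and integers $1\le k\le n'\le n$, with $n'\le M$ or $n'=k$. Let $d$ be the largest power of two not exceeding $D\wedge k\wedge(M/2)$. Considering each of the three possible minima, we find

$$d\log(eM/d)\ge\tfrac14\{H_D\wedge k\log(en'/k)\}.\tag{A.8}$$

Take $d$ disjoint blocks of $n_1=\lfloor n'/d\rfloor$ coordinates, and let $l=\lfloor k/d\rfloor$, so that $k/2\le dl\le k$. In each block, take $l$ disjoint groups of $\lfloor n_1/l\rfloor$ coordinates. Use the signed coordinate vectors of a group as an alphabet.

By (GV), each block carries $N$ codewords, where $2\le N\le M/d$ and

$$\log N\ge c\{\log(eM/d)\wedge l\log(en'/k)\}.$$

Each codeword has exactly $l$ nonzero entries, equal to $\pm1$. Two codewords in a block differ in at least $l/4$ coordinates. By (A.8), we have $\gamma^2l\le(\log N)/5$ whenever

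$$0<\gamma\le c\{H_D/k\wedge\log(en'/k)\}^{1/2}.\tag{A.9}$$

The dictionary consists of all codewords multiplied by $d\gamma$. Let $f$ be the average of $d$ dictionary elements, chosen uniformly and independently, one from each block. Its coefficient vector is $D$-sparse and lies in the simplex. When $D=1$, it is a canonical basis vector.

Given an estimator $T$, decode each block by the nearest multiple $\gamma g$ of a codeword $g$ in the $\ell_p$ norm. Let $R$ be the number of blocks decoded wrongly. The blocks are independent, so (F) gives $\mathbb ER\ge d/4$. Also,

$$|T-f|_p\ge\frac\gamma2\Big(\frac{dl}4\Big)^{1/p}\frac Rd.$$

Consequently, for every $p\in[1,\infty]$,

$$\mathbb E|T-f|_p\ge c\gamma k^{1/p},\qquad\max_j|f_j|_p\le\gamma k^{1/p}d^{1-1/p}.\tag{A.10}$$

The lower bound uses only the coordinates in the blocks.

*The* (MS), (S) *and* (L) *cases, $p<\infty$.* For $p\le2$, take $k=n'=n$. For $p>2$, take $n'=r$, and let $k$ be the integer part of a maximizer in the definition of $a(D)$. In both cases (A.9) allows $\gamma k^{1/p}=ca(D)$, and (A.10) gives the result.

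*The* (C) *case, $p<\infty$.* In the same construction, take $\gamma k^{1/p}=ca(D)\wedge LD^{-\beta}$. Then (A2) holds by (A.10). Maximizing over $D$ gives the first term of (2.2), which is enough for $p\le2$.

For the second term, let $p>2$ and take $k=n'=\lfloor H_D\rfloor$. The codewords now have all entries $\pm1$ on their block, and (A.9) allows every $\gamma\le c$. Let $U$ be a Hadamard matrix of order $d$. Apply the orthogonal map $d^{-1/2}U\otimes I_l$ to the $dl$ coordinates in use.

The new dictionary has entries $\pm\gamma\sqrt d$ on these coordinates, so its $\ell_p$ norms are at most $\gamma\sqrt D\,k^{1/p}$. The noise law is unchanged, and so is the bound (A.10) for the Euclidean norm. By Hölder's inequality on these coordinates,

$$\mathbb E|T-f|_p\ge k^{1/p-1/2}\,c\gamma\sqrt k=c\gamma k^{1/p}.$$

Choosing $\gamma=c\wedge LD^{-1/2}k^{-1/p}$ gives (A2) and the lower bound $c\{b(D)\wedge LD^{-1/2}\}$. One of the two terms in (2.2) is at least $\psi^C/2$, so the claim follows.

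*The case $p=\infty$.* Constants may now depend on $K$. We prove the bound $c\{a(D)\wedge L\}$ with a dictionary satisfying (A2), using only coefficient vectors that are averages of at most $D$ canonical basis vectors. This covers (C) with $D=M$, and the other cases with $L$ large. The construction is a coding version of the examples in [9, 14], where a space of low dimension uniformly approximates many coordinate vectors.

Put $\theta=1/(16K)$ and $Q_0=\lceil(e/\theta)^2\rceil$. If $M<Q_0$ or $n=1$, then $a(D)\le C$, and the block construction with $k=n'=1$ suffices. Otherwise set

$$d=D\wedge\lfloor M/Q_0\rfloor,\qquad Q=\lfloor M/d\rfloor\ge Q_0,\qquad u=\lceil\theta d\rceil.$$

The proportion of words in $\{1,\dots,Q\}^d$ that agree with a given word in at least $u$ positions is at most

$$\binom duQ^{-u}\le\Big(\frac e{\theta Q}\Big)^u\le Q^{-u/2}.$$

A greedy choice therefore gives $N=n\wedge\lceil Q^{u/2}\rceil\ge2$ words $\omega^1,\dots,\omega^N$, any two of which agree in fewer than $\theta d$ positions. Moreover, $\log N\ge c\{H_D\wedge\log(en)\}$.

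Let $\gamma=L\wedge\sqrt{(\log N)/5}$. For $t\le d$ and $y\le Q$, define $f_{t,y}(X_i)=\gamma$ if $i\le N$ and $\omega^i_t=y$, and $f_{t,y}(X_i)=0$ otherwise.

Let $e_i$ be the $i$th coordinate vector. The average $d^{-1}\sum_tf_{t,\omega^i_t}$ is within $\theta\gamma$ of $\gamma e_i$ in the uniform norm. On the other hand, by (F), every estimator has risk at least $\gamma/8$ at one of the vectors $f=\gamma e_i$, $i\le N$. The excess risk there is at least

$$\gamma/8-K\theta\gamma=\gamma/16\ge c\{a(D)\wedge L\}.\qquad\square$$

## APPENDIX B: TECHNICAL LEMMAS

The first lemma is due to Maurey [18].

LEMMA B.1. *Let $\mathcal G\subset B_p$ be finite and $v\in s\operatorname{ac}(\mathcal G)$. There is a random vector $Z$ with mean $v$ and values in $\{0\}\cup\{\pm sg:g\in\mathcal G\}$. The average $\bar Z$ of $d$ independent copies of $Z$ satisfies*

$$\mathbb E|\bar Z-v|_p\le c_p\,s\,d^{-(\beta\wedge1/2)},$$

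*where $c_p=2\sqrt p$ for $2<p<\infty$, and $c_p=2$ otherwise.*

PROOF. The weights of a convex combination representing $v$ define the law of $Z$. For $p=\infty$ the bound is trivial. For $p<\infty$, symmetrization bounds the expectation by $2d^{-1}\mathbb E|\sum_l\epsilon_lZ_l|_p$, with independent random signs $\epsilon_l$. Apply Khinchin's inequality to each coordinate. The last expectation is at most $sd^{1/p}$ for $p\le2$, and at most $s\sqrt{pd}$ for $p>2$. □

The next lemma is a known estimate for spaces of type 2; compare [6].

LEMMA B.2. *Let $2<p<\infty$, and let $V\subset\mathbb R^n$ have dimension $d$. There is a basis $\mathcal B$ of $V$, consisting of unit vectors of $\ell_p$, such that $V\cap B_p\subset\sqrt{pd}\operatorname{ac}(\mathcal B)$.*

PROOF. Let $|\cdot|_*$ be the Euclidean norm on $V$ whose unit ball is the ellipsoid of least volume containing $V\cap B_p$. Then $|h|_*\le|h|_p$ on $V$. John's theorem gives vectors $y_l\in V$ with $|y_l|_p=|y_l|_*=1$, and weights $w_l>0$ with $\sum_lw_l=d$, such that $\sum_lw_l\,y_l\otimes y_l$ is the identity of $(V,|\cdot|_*)$.

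With independent standard normal $\xi_l$, the vector $G=\sum_l\sqrt{w_l}\,\xi_ly_l$ is standard Gaussian in this space. The Gaussian moment bound and Minkowski's inequality give

$$\mathbb E|G|_p^2\le p\Big\{\sum_i\Big(\sum_lw_ly_{li}^2\Big)^{p/2}\Big\}^{2/p}\le pd.$$

The length $|G|_*$ is independent of the direction of $G$, and $\mathbb E|G|_*^2=d$. So a uniformly distributed unit vector $o$ has $\mathbb E|o|_p^2\le p$. Averaging over orthonormal bases gives one with $\sum_j|o_j|_p^2\le pd$.

If $h=\sum_j\alpha_jo_j\in B_p$, then $\sum_j|\alpha_j||o_j|_p\le|h|_*\sqrt{pd}\le\sqrt{pd}$. Normalize the $o_j$ in $\ell_p$. □

The third lemma covers most of each level set by one of a few small sets. This is in the spirit of the container method [1, 21]. Decomposition by coordinate size is classical [4], and sampling at several scales appears in proofs of the restricted isometry property [11, 20]. The sets below use both the sample mean and the sample second moment, so no bound on individual entries is needed.

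LEMMA B.3. *Let $2<p<\infty$, $0<\delta\le1/4$ and $s\ge1$. Let $\mathcal G\subset B_p$ have at most $N$ elements, and put $\mathcal H=B_p\cap s\operatorname{ac}(\mathcal G)$. To each $h\in\mathcal H$ one can attach a measure $\mu_h$ on $\{1,\dots,n\}$, of mass at most 2, such that the following holds for every integer $k\ge1$. Here $T_k(h)=\{i:1/k<|h_i|^p\le2/k\}$.*

(i) *If $d$ is an integer with $s\le\delta d^{\beta}$, there is a family $\mathcal T$ of sets of at most $k$ indices with*

$$\log|\mathcal T|\le d\log(e+2eN/d)+C(p,\delta)\,k\log(e+s^2/d),$$

*such that every $h\in\mathcal H$ has a subset $T\subset T_k(h)$, belonging to $\mathcal T$, with*

$$\sum_{i\in T_k(h)\setminus T}|h_i|^p\le16\delta\,\mu_h(T_k(h)).$$

(ii) *The family $\{T_k(h):h\in\mathcal H\}$ has log-cardinality at most $k\log(eNs^p)$.*

PROOF. A set of at most $Ak$ elements, with $A\ge1$, has at most $(eA)^k$ subsets of size at most $k$. Every $T_k(h)$ is contained in $\{i:\max_{g\in\mathcal G}|g_i|^p>1/(ks^p)\}$, which has at most $Ns^pk$ elements. This proves (ii).

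For (i), fix for each $h$ a random vector $Z$ with mean $h$, as in Lemma B.1. Define

$$\mu_h(\{i\})=|h_i|^p+s^{-p}\,\mathbb E|Z_i|^p.$$

This measure has mass at most 2 and does not depend on $k$ or $d$. Put $t=k^{-1/p}$ and $\theta=\delta td$. For independent copies $Z_1,\dots,Z_d$ of $Z$, with coordinates $Z_{li}$, set

$$B=\Big\{i:\ |\bar Z_i|>t/4\ \text{ or }\ \sum_{l=1}^dZ_{li}^2>\theta^2\Big\}.$$

The set $B$ depends only on the unordered sample. As $h$ and the sample vary, it therefore takes at most $\binom{2N+d}d\le(e+2eN/d)^d$ values.

*Size of $B$.* Minkowski's inequality gives $\sum_i(\sum_lZ_{li}^2)^{p/2}\le(ds^2)^{p/2}$. Hence

$$|B|\le4^pk|\bar Z|_p^p+k\{s^2/(\delta^2d)\}^{p/2}.$$

By Lemma B.1 and Markov's inequality, $|\bar Z|_p\le1+2c_ps/\sqrt d$ with probability at least $1/2$. On that event,

$$|B|\le C(p,\delta)\,k\,(1+s^2/d)^{p/2}.\tag{B.1}$$

Let $\mathcal T$ consist of all subsets of size at most $k$ of those values of $B$ that satisfy (B.1). It has the stated cardinality.

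*Coverage.* Let $i\in T_k(h)$. Suppose first that $\mathbb E|Z_i|I_{\{|Z_i|>\theta\}}>t/2$. Since $s^p\le\delta^pd^{p-1}$,

$$\mathbb E|Z_i|^p\ge\frac{t\theta^{p-1}}2=\frac{t^p(\delta d)^{p-1}}2\ge\frac{t^ps^p}{2\delta}.$$

Therefore $|h_i|^p\le2t^p\le4\delta\,\mu_h(\{i\})$.

In the remaining case, put $U_l=Z_{li}I_{\{|Z_{li}|\le\theta\}}$, so that $|\mathbb EU_1|\ge t/2$. If $i\notin B$, then $U_l=Z_{li}$ for every $l$, and so

$$\Big|\sum_l(U_l-\mathbb EU_l)\Big|\ge\frac{td}4=\frac\theta{4\delta}\qquad\text{and}\qquad\sum_lU_l^2\le\theta^2.$$

Let $v=d\,\mathbb EU_1^2/\theta^2$.

- If $v\le1/(2\delta)$, Chebyshev's inequality bounds the probability of the first event by $16\delta^2v\le8\delta$.
- If $v>1/(2\delta)\ge2$, note that $\theta^{-2}\sum_lU_l^2$ has mean $v$ and variance at most $v$. The second event then has probability at most $v/(v-1)^2\le4/v\le8\delta$.

In all cases, $|h_i|^p\,\mathbb P(i\notin B)\le8\delta\,\mu_h(\{i\})$. Summing over $i$ gives

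$$\mathbb E\sum_{i\in T_k(h)\setminus B}|h_i|^p\le8\delta\,\mu_h(T_k(h)).$$

Conditioning on (B.1) at most doubles this expectation. Hence some sample satisfies both (B.1) and the required bound, with $T=T_k(h)\cap B$. □

LEMMA B.4. *Let $2<p<\infty$ and $1\le H\le r$. Put $\phi(k)=k^{1/p}\{H/k\wedge\log(er/k)\}^{1/2}$. Let $k_*\in(0,r]$ solve $k_*\log(er/k_*)=H$, and let $\kappa=k_*\vee1$. Then, with constants depending only on $p$,*

$$\sum_{j\ge0:\,2^j\le r}\phi(2^j)\le C\phi(\kappa),$$

$$\max_{k\in[1,r]}\phi(k)\asymp\phi(\kappa)\asymp H^{1/p}\{H\wedge\log(er/H)\}^{1/2-1/p}.$$

PROOF. We have $\phi(\kappa)=\sqrt H\kappa^{1/p-1/2}$. For $k\ge\kappa$,

$$\phi(k)\le(k/\kappa)^{1/p-1/2}\phi(\kappa).$$

For $1\le k<\kappa$ we have $\kappa=k_*$, and

$$\phi(k)\le(k/\kappa)^{1/p}\{1+\log(\kappa/k)\}^{1/2}\phi(\kappa).$$

These bounds control both the dyadic sum and the maximum.

Finally, $\phi(\kappa)=H^{1/p}\{H\wedge\log(er/k_*)\}^{1/2-1/p}$. With $y=er/k_*\ge e$, we have $er/H=y/\log y\in[\sqrt y,y]$. Thus $\log(er/k_*)\asymp\log(er/H)$. □

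## REFERENCES

[1] Balogh, J., Morris, R. and Samotij, W. (2015). Independent sets in hypergraphs. *J. Amer. Math. Soc.* **28** 669–709.

[2] Baraud, Y. (2021). Tests and estimation strategies associated to some loss functions. *Probab. Theory Related Fields* **180** 799–846.

[3] Birgé, L. and Massart, P. (2001). Gaussian model selection. *J. Eur. Math. Soc.* **3** 203–268.

[4] Bourgain, J., Lindenstrauss, J. and Milman, V. (1989). Approximation of zonoids by zonotopes. *Acta Math.* **162** 73–141.

[5] Bunea, F., Tsybakov, A. B. and Wegkamp, M. H. (2007). Aggregation for Gaussian regression. *Ann. Statist.* **35** 1674–1697.

[6] Davis, W. J., Milman, V. D. and Tomczak-Jaegermann, N. (1981). The distance between certain $n$-dimensional Banach spaces. *Israel J. Math.* **39** 1–15.

[7] Devroye, L. and Lugosi, G. (2001). *Combinatorial Methods in Density Estimation.* Springer, New York.

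[8] Donoho, D. L. and Johnstone, I. M. (1994). Minimax risk over $\ell_p$-balls for $\ell_q$-error. *Probab. Theory Related Fields* **99** 277–303.

[9] Du, S. S., Kakade, S. M., Wang, R. and Yang, L. F. (2020). Is a good representation sufficient for sample efficient reinforcement learning? In *International Conference on Learning Representations.*

[10] Goldenshluger, A. (2009). A universal procedure for aggregating estimators. *Ann. Statist.* **37** 542–568.

[11] Haviv, I. and Regev, O. (2017). The restricted isometry property of subsampled Fourier matrices. In *Geometric Aspects of Functional Analysis. Lecture Notes in Math.* **2169** 163–179. Springer, Cham.

[12] Hengartner, N. and Wegkamp, M. (2001). Estimation and selection procedures in regression: An $L_1$ approach. *Canad. J. Statist.* **29** 621–632.

[13] Høgsgaard, M. M., Rebeschini, P. and Wegel, T. (2026). Aggregation with exponential weights is optimal in expectation. arXiv:2607.02247.

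[14] Lattimore, T., Szepesvári, C. and Weisz, G. (2020). Learning with good feature representations in bandits and in RL with a generative model. In *International Conference on Machine Learning.*

[15] Maran, D. (2026). Beyond least squares: Uniform approximation and the hidden cost of misspecification. arXiv:2612.22499.

[16] Nemirovski, A. (2000). Topics in non-parametric statistics. *Lecture Notes in Math.* **1738** 85–277. Springer, Berlin.

[17] Peng, J. (2026). Optimal rates for aggregation of affine estimators. arXiv:2609.07166.

[18] Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–1981*, Exp. V. École Polytechnique, Palaiseau.

[19] Rigollet, P. and Tsybakov, A. B. (2011). Exponential screening and optimal rates of sparse estimation. *Ann. Statist.* **39** 731–771.

[20] Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. *Comm. Pure Appl. Math.* **61** 1025–1045.

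[21] Saxton, D. and Thomason, A. (2015). Hypergraph containers. *Invent. Math.* **201** 925–992.

[22] Tsybakov, A. B. (2003). Optimal rates of aggregation. *Lecture Notes in Artificial Intelligence* **2777** 303–313. Springer, Heidelberg.

[23] Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* **13** 768–774.
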